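\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qg}{\mathbb Q\Gamma}
\newcommand{\kx}{K[x]}
\newcommand{\Pless}{\mathbb P^{\operatorname{dless}}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rr}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ggm}{\mathcal G_\mu}
\newcommand{\minf}{\mu_{-\infty}}
\newcommand{\mmu}{\mid_\mu}
\newcommand{\ty}{\mathbf t}
\newcommand{\ga}{\gamma}

\title[Defectless polynomials and orthogonal bases]{Defectless polynomials, orthogonal bases and the MacLane space}
\author{Claude}
\date{Autonomous unpublished manuscript}
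\keywords{defectless polynomial, henselian field, inductive valuation, key polynomial, Okutsu equivalence, orthogonal basis}

\begin{document}

\begin{abstract}
Over a henselian field of arbitrary rank, the Okutsu classes of defectless polynomials of degree greater than one correspond bijectively to the points of the MacLane space. We give a short, self-contained proof of this theorem of Moraes de Oliveira and Nart. Linear algebra with orthogonal bases takes the place of limit augmentations and of Vaqui\'e's theorem on the defect.
\end{abstract}

\maketitle

\section*{Introduction}
Consider a henselian valued field $(K,v)$, of any rank. The study of the extensions of $v$ to $\kx$ by means of key polynomials and successive augmentations goes back to S. MacLane for discrete valuations of rank one \cite{mcla}, and to M. Vaqui\'e in general \cite{Vaq}. The extensions reached after finitely many ordinary augmentations are called \emph{inductive}.

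N. Moraes de Oliveira and E. Nart used these valuations to classify the set $\Pless$ of monic, irreducible, defectless polynomials of degree greater than one, up to a relation $\approx$ of closeness called \emph{Okutsu equivalence}. Their main theorem \cite[Thm. 5.14]{MN} is a canonical bijection
$$
\M\longrightarrow\Pless/\!\approx,
$$
where the \emph{MacLane space} $\M$ is made of pairs: an inductive valuation, and a strong maximal ideal in the degree-zero part of its graded algebra. The discrete rank-one case had been settled in \cite{FGMN}.

The main difficulty is to prove that the defectless polynomials are exactly the key polynomials of inductive valuations. In \cite{MN}, one inclusion is quoted from \cite{Vaq2,CompRP}. For the other, a polynomial is approximated by means of Newton polygons and residual polynomials. If the process does not stop, it gives rise to a limit augmentation, and the main theorem of \cite{Vaq2} detects a defect.

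M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart and J. Ro\'e later extended the bijection to all irreducible polynomials, using the structure of the valuative tree \cite[Thm. 2.2]{AGNR}. To recover the defectless case, they rely on the same characterization \cite[Thm. 3.5]{AGNR}. That characterization can also be approached through the defect formula of \cite{NN}, or through the complete distinguished chains of K. Aghigh and S. K. Khanduja \cite{AK} (see also \cite{DG}).

In this paper, we prove the theorem directly from the definitions. A finite extension of $K$ is defectless precisely when it has an orthogonal basis, and this fact yields both inclusions. On the one hand, an augmentation turns an orthogonal basis of $\kx$ into another one. On the other hand, an orthogonal basis of $\kx/(F)$ provides a monic polynomial of largest value in each degree. Augmenting with these polynomials raises the degree at every step, so that $F$ becomes a key polynomial after fewer than $\deg(F)$ steps. The proof uses no limit augmentations, Newton polygons, residual polynomials or conjugate roots, and no structure theorem for graded algebras or for the valuative tree.

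The tools are known, and our contribution is the way they are combined. Section \ref{secKP} contains three basic lemmas on key polynomials, which come from \cite{mcla,Vaq,KeyPol}. The two lemmas on orthogonal bases in section \ref{secOrth} can be found in the work of A. Blaszczok, P. Cubides Kovacsics and F.-V. Kuhlmann \cite{BCK}. We prove all five in full. Section \ref{secDless} deduces the bijection (Theorem \ref{main}).

\section{Key polynomials and inductive valuations}\label{secKP}

We write $\Gamma$ and $k$ for the value group and the residue field of the henselian field $(K,v)$, and $\qg=\Gamma\otimes\mathbb Q$. The unique extension of $v$ to a finite extension of $K$ is again called $v$. We identify $\qg$ with the subgroup $\{0\}\times\qg$ of $\Lambda=(\Z\times\qg)_{\operatorname{lex}}$.

By a \emph{semivaluation} we mean a map $\nu\colon\kx\to\Lambda\cup\{\infty\}$ extending $v$, such that
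$$
\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\ge\min\{\nu(f),\nu(g)\}.
$$
It is a \emph{valuation} if only $0$ has infinite value. Semivaluations are ordered pointwise.

A monic irreducible $F\in\kx$ gives a field $K_F=\kx/(F)$, with residue field $k_F$, and a semivaluation $v_F(f)=v(f\bmod F)$. The space of polynomials of degree less than $m$ is denoted $\kx_m$. For $\phi$ monic of degree $m\geq1$, the \emph{$\phi$-expansion} of $f$ is the unique expression $f=\sum_s a_s\phi^s$ with all $a_s\in\kx_m$.

\subsection{Key polynomials and augmentations}
The graded algebra of a valuation $\mu$ is the domain
$$
\ggm=\bigoplus\nolimits_{\alpha\in\Lambda}\{f\mid\mu(f)\ge\alpha\}\big/\{f\mid\mu(f)>\alpha\}.
$$
Let $H_\mu(f)$ be the class of $f\ne0$ in degree $\mu(f)$. For non-zero $\phi$ and $f$, the notation $\phi\mmu f$ means that $H_\mu(\phi)$ divides $H_\mu(f)$. Explicitly,
\begin{equation}\label{div}
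\phi\mmu f\iff \mu(f-q\phi)>\mu(f)\ \text{ for some }q\in\kx.
\end{equation}

\begin{definition}
A monic $\phi\in\kx$ of degree $m\ge1$ is a \emph{key polynomial} for $\mu$, written $\phi\in\KP(\mu)$, if it has the following two properties.
\begin{itemize}
\item It is \emph{$\mu$-minimal}: $\phi\nmid_\mu a$ for all non-zero $a\in\kx_m$.
\item It is \emph{$\mu$-irreducible}: $H_\mu(\phi)$ is prime; that is, $\phi\mmu fg$ implies $\phi\mmu f$ or $\phi\mmu g$.
\end{itemize}
It is \emph{strong} if $\mu$ also has a key polynomial of degree less than $m$.
\end{definition}

For $\phi\in\KP(\mu)$ and $\mu(\phi)<\ga\le\infty$, the \emph{augmentation} $[\mu;\phi,\ga]$ is the map given on $\phi$-expansions by
$$
\sum\nolimits_s a_s\phi^s\longmapsto\min\nolimits_s\{\mu(a_s)+s\ga\}.
$$
When $\ga=\infty$, the right-hand side stands for $\mu(a_0)$.

In the next lemma, the arguments for (a) and (b) follow \cite[Prop. 2.3, Thm. 3.9]{KeyPol}, and the argument for (c) is MacLane's.

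\begin{lemma}\label{basic}
Take $\phi\in\KP(\mu)$ of degree $m$, and $f\ne0$ with $\phi$-expansion $\sum_s a_s\phi^s$.
\begin{enumerate}
\item[(a)] $\mu(f)=\min_s\mu(a_s\phi^s)$, and $\phi\mmu f$ if and only if $\mu(a_0)>\mu(f)$.
\item[(b)] $m\,\mu(g)\le\deg(g)\,\mu(\phi)$ for every monic $g\in\kx$.
\item[(c)] $[\mu;\phi,\ga]$ is a valuation whenever $\mu(\phi)<\ga<\infty$.
\item[(d)] $\phi$ is irreducible and $[\mu;\phi,\infty]=v_\phi$. Thus $\mu\le v_\phi$, with equality on $\kx_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{div}) and $\mu$-minimality, $a_0$ has the largest value in the coset $f+\phi\kx$. This gives the second claim. It also gives $\mu(f)=\min\{\mu(a_0),\mu(f-a_0)\}$, and the first claim follows by induction on the degree, applied to $(f-a_0)/\phi$.

(b) Apply (a) to $g^m$, whose $\phi$-expansion has top term $\phi^{\deg(g)}$.

(c) The map $\mu'=[\mu;\phi,\ga]$ clearly extends $v$ and satisfies the ultrametric inequality. Take $g\neq0$ with $\phi$-expansion $\sum_t b_t\phi^t$. Whenever $a_sb_t\ne0$, write $a_sb_t=c_{st}+d_{st}\phi$ with $c_{st},d_{st}\in\kx_m$. Since $\phi\nmid_\mu a_sb_t$, item (a) gives
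\begin{equation}\label{prod}
\mu(c_{st})=\mu(a_s)+\mu(b_t)<\mu(d_{st})+\ga.
\end{equation}
Now, $fg$ is the sum of the terms $c_{st}\phi^{s+t}$, of $\mu'$-value at least $\sigma=\mu'(f)+\mu'(g)$, and the terms $d_{st}\phi^{s+t+1}$, of $\mu'$-value greater than $\sigma$. Let $i$ and $j$ be the least indices attaining the minima that define $\mu'(f)$ and $\mu'(g)$. Among the terms with exponent $i+j$, exactly one has value $\sigma$, namely $c_{ij}\phi^{i+j}$. Hence $\mu'(fg)=\sigma$.

(d) The equality in (\ref{prod}), for $s=t=0$, shows that $f\mapsto\mu(a_0)$ is a semivaluation. It is infinite exactly on $\phi\kx$. So this ideal is prime, and we obtain an extension of $v$ to $K_\phi$, which is unique because $K$ is henselian.
\end{proof}

All our key polynomials will be produced by the following criterion of MacLane and Vaqui\'e \cite[Thm. 1.15]{Vaq}.

\begin{lemma}\label{criterion}
Let $\mu$ be a valuation and $\nu\ge\mu$ a semivaluation which agrees with $\mu$ on $\kx_m$. Then every monic $\phi$ of degree $m$ with $\mu(\phi)<\nu(\phi)$ belongs to $\KP(\mu)$.
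\end{lemma}

\begin{proof}
The set of all $f\ne0$ with $\mu(f)=\nu(f)$ is closed under products and contains $\kx_m\setminus\{0\}$. So it suffices to check that $\phi\mmu f$ if and only if $\mu(f)<\nu(f)$.

If $\mu(f-q\phi)>\mu(f)$, then $\mu(q\phi)=\mu(f)$. Both $q\phi$ and $f-q\phi$ then have $\nu$-value greater than $\mu(f)$, and so does their sum $f$.

Conversely, suppose $\mu(f)<\nu(f)$ and write $f=a+q\phi$ with $a\in\kx_m$. Then $q\ne0$ and
$$
\mu(a)=\nu(a)\ge\min\{\nu(f),\nu(q\phi)\}>\min\{\mu(f),\mu(q\phi)\}.
$$
As $a=f-q\phi$, this forces $\mu(q\phi)=\mu(f)<\mu(f-q\phi)$.
\end{proof}

For example, comparing $[\mu;\phi,\ga]$ with $[\mu;\phi,\infty]$, we get
\begin{equation}\label{stay}
\phi\in\KP([\mu;\phi,\ga])\qquad\text{for }\phi\in\KP(\mu),\quad\mu(\phi)<\ga<\infty.
\end{equation}

\subsection{Inductive valuations and residual ideals}
Let $\minf$ be the valuation which sends a polynomial with leading term $cx^d$ to $(-d,v(c))\in\Lambda$. A valuation $\mu$ is \emph{inductive} if it ends a chain
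$$
\minf=\mu_{-1}\longrightarrow\mu_0\longrightarrow\cdots\longrightarrow\mu_r=\mu,\qquad \mu_i=[\mu_{i-1};\phi_i,\ga_i],
$$
with $r\ge0$, $\deg(\phi_0)=1$ and all $\ga_i\in\qg$. Its finite values then lie in $\qg$.

Let $\Delta_\mu$ be the degree-zero subring of $\ggm$. The \emph{residual ideal} of $f\ne0$ is
$$
\rr_\mu(f)=H_\mu(f)\ggm\cap\Delta_\mu.
$$
We need only the following part of the theory of these ideals developed in \cite{FGMN,KeyPol}.

\begin{lemma}\label{fibre}
Let $\mu$ be inductive, and let $F\in\KP(\mu)$ have degree $n$. Then $\rr_\mu(F)$ is a maximal ideal of $\Delta_\mu$, and the following conditions on $G\in\kx$ are equivalent.
\begin{enumerate}
\item $G\in\KP(\mu)$ and $\rr_\mu(G)=\rr_\mu(F)$.
\item $G$ is monic of degree $n$, and $v_F(G)>\mu(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mu\le v_F$, reduction modulo $F$ induces a ring homomorphism $\Delta_\mu\to k_F$. It is onto because $\mu=v_F$ on $\kx_n$, and its kernel is $\rr_\mu(F)$ by Lemma \ref{basic}(a),(d). So this ideal is maximal.

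For $G$ monic of degree $n$ we have $v_F(G)=\mu(G-F)$. The inequality in (2) therefore says that $H_\mu(G)=H_\mu(F)$, and (2) implies (1).

Assume (1), and choose $c\in K^*$ and $N\ge1$ with $\mu(cG^N)=0$. Then $H_\mu(cG^N)$ lies in $\rr_\mu(G)=\rr_\mu(F)$, so $F\mmu G$ by $\mu$-irreducibility. In the same way $G\mmu F$, and $\mu$-minimality gives $\deg(G)=n$. Lemma \ref{basic}(a), applied to the $F$-expansion $G=(G-F)+F$, yields $\mu(G-F)>\mu(G)$; that is, $H_\mu(G)=H_\mu(F)$.
\end{proof}

\section{Orthogonal bases}\label{secOrth}

Let $L/K$ be a finite extension, with ramification index $e(L/K)$ and residual degree $f(L/K)$. It is \emph{defectless} if $[L:K]=e(L/K)f(L/K)$.

A family $(b_i)$ of non-zero elements of $L$ is \emph{orthogonal} if
$$
v\left(\sum\nolimits_i c_ib_i\right)=\min\nolimits_i v(c_ib_i)
$$
for all finite linear combinations with $c_i\in K$. Such a family is linearly independent. We use the same term for families in $\kx$, with respect to a valuation $\mu$. Orthogonal bases are called \emph{valuation bases} in \cite{BCK,Ked}, where the next lemma appears as Propositions 3.1 and 4.8, respectively.

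\begin{lemma}\label{ef}
The extension $L/K$ is defectless if and only if it has an orthogonal basis.
\end{lemma}

\begin{proof}
Choose elements $\pi_i\in L^*$, for $1\le i\le e(L/K)$, whose values represent $v(L^*)/\Gamma$. Rescaling the members of a family by elements of $K^*$ does not affect orthogonality, and it brings any family in $L^*$ to the form $(\pi_iu_{ij})$ with $v(u_{ij})=0$. In a non-trivial linear combination, the terms of least value all have the same index $i$. Hence, the family is orthogonal if and only if, for each $i$, the residues of the $u_{ij}$ are linearly independent over $k$. The largest size of an orthogonal family is therefore $e(L/K)f(L/K)$.
\end{proof}

The second lemma is the best approximation property of \cite{BCK}. The proof is Gaussian elimination, with the pivot chosen as in the exchange argument of \cite[Sec. 2]{BCK}.

\begin{lemma}\label{best}
If $L/K$ has an orthogonal basis, then $v$ attains a maximum on every non-empty $K$-affine subspace $A\subset L$.
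\end{lemma}

\begin{proof}
Write the elements of $L$ as $y=\sum_i y_ib_i$ in the orthogonal basis. We use induction on $\dim(A)$, the case of a point being trivial. Take $u\ne0$ parallel to $A$, and an index $i$ with $v(u)=v(u_ib_i)$. For every $y\in A$,
$$
v\big((y_i/u_i)\,u\big)=v(y_ib_i)\ge v(y).
$$
Thus $y-(y_i/u_i)\,u$ has value at least $v(y)$, and it lies in $A'=\{z\in A\mid z_i=0\}$. Since $\dim(A')<\dim(A)$, there is a maximum on $A'$, and it is a maximum on $A$.
\end{proof}

\section{Defectless polynomials and the MacLane space}\label{secDless}

A monic irreducible $F\in\kx$ is \emph{defectless} if $K_F/K$ is. Recall that $\Pless$ consists of the defectless polynomials of degree greater than one.

\subsection{Defectless polynomials as key polynomials}
The basis in the next proof is formed by products of key polynomials, like those in MacLane's expansions \cite{mcla} and in Okutsu's integral bases \cite{Ok}.

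\begin{proposition}\label{keyDless}
Every key polynomial for an inductive valuation is defectless.
\end{proposition}

\begin{proof}
We claim that, for each valuation in a chain of augmentations starting at $\minf$, the space $\kx$ has an orthogonal basis $g_0,g_1,\dots$ with $\deg(g_j)=j$. For $\minf$, take $g_j=x^j$. Suppose that $(g_j)$ is such a basis for $\mu$, and let $\mu'=[\mu;\phi,\ga]$. The products $g_j\phi^s$, with $0\le j<\deg(\phi)$ and $s\ge0$, include exactly one polynomial of each degree, and
$$
\mu'\Big(\sum_{j,s}c_{js}g_j\phi^s\Big)=\min_s\Big\{\mu\Big(\sum_jc_{js}g_j\Big)+s\ga\Big\}=\min_{j,s}\mu'(c_{js}g_j\phi^s).
$$
This proves the claim.

Now let $\mu$ be inductive and $F\in\KP(\mu)$ of degree $n$. As $\mu=v_F$ on $\kx_n$, the classes of $g_0,\dots,g_{n-1}$ form an orthogonal basis of $K_F$, and Lemma \ref{ef} applies.
\end{proof}

For the converse we use MacLane's approximation procedure, choosing at each step a polynomial of largest value, as in \cite{Vaq,MLV}. In general such a polynomial may fail to exist, which is why limit augmentations are needed there. Lemma \ref{best} rules this out.

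\begin{proposition}\label{dlessKey}
Every $F\in\Pless$ is a strong key polynomial for some inductive valuation.
\end{proposition}

\begin{proof}
Let $n=\deg(F)$. For a valuation $\mu\le v_F$, let $m(\mu)$ be the least degree of a polynomial on which $\mu$ and $v_F$ differ. They agree on $K$ and differ on $F$, so $1\le m(\mu)\le n$.

Suppose that $m=m(\mu)<n$. The classes of the monic polynomials of degree $m$ form an affine subspace of $K_F$ not containing $0$. By Lemmas \ref{ef} and \ref{best}, one of these polynomials, say $\phi$, has the largest value $\ga=v_F(\phi)\in\qg$.

Take a monic $\psi$ of degree $m$ with $\mu(\psi)<v_F(\psi)$. It is a key polynomial for $\mu$ by Lemma \ref{criterion}, so Lemma \ref{basic}(b) gives
$$
\mu(\phi)\le\mu(\psi)<v_F(\psi)\le\ga.
$$
By Lemma \ref{criterion} again, $\phi\in\KP(\mu)$. The valuation $\mu'=[\mu;\phi,\ga]$ acts on $\phi$-expansions by
$$
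\mu'\left(\sum\nolimits_sa_s\phi^s\right)=\min\nolimits_s v_F(a_s\phi^s).
$$
Hence $\mu'\le v_F$, with equality on $\kx_m$. Equality also holds on every monic $g$ of degree $m$. Indeed, $v_F(\phi)\ge v_F(g)$ by the choice of $\phi$, so that
$$
\mu'(g)=\min\{v_F(g-\phi),v_F(\phi)\}\ge v_F(g).
$$
Therefore $m(\mu')>m(\mu)$.

We start from $\minf\le v_F$, which has $m(\minf)=1<n$, and repeat this step. After at least one and at most $n-1$ steps, we reach an inductive valuation $\mu\le v_F$ with $m(\mu)=n$. By Lemma \ref{criterion}, $F\in\KP(\mu)$. The polynomial $\phi$ of the last step has degree less than $n$ and lies in $\KP(\mu)$ by (\ref{stay}). So $F$ is strong.
\end{proof}

\subsection{The valuation determined by a defectless polynomial}
For $F\in\Pless$ of degree $n$, we set, following \cite{MN},
$$
w(F)=\max\left\{v_F(g)/\deg(g)\mid g\in\kx\text{ monic},\ 0<\deg(g)<n\right\},
$$
and we define a map $\mu_F$ on $F$-expansions by
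$$
\mu_F\left(\sum\nolimits_sa_sF^s\right)=\min\nolimits_s\{v_F(a_s)+s\,n\,w(F)\}.
$$
Together with Proposition \ref{dlessKey}, the next lemma shows that the maximum always exists and that $\mu_F$ is an inductive valuation.

\begin{lemma}\label{unique}
If $F\in\Pless$ is a strong key polynomial for an inductive valuation $\mu$, then $w(F)$ exists, $\mu(F)=\deg(F)\,w(F)$, and $\mu=\mu_F$.
\end{lemma}

\begin{proof}
Take $\phi\in\KP(\mu)$ of degree less than $n=\deg(F)$, and recall that $\mu=v_F$ on $\kx_n$. For every monic $g$ with $0<\deg(g)<n$, Lemma \ref{basic}(b), used first with the key polynomial $F$ and then with $\phi$, gives
$$
\frac{v_F(g)}{\deg(g)}\le\frac{\mu(F)}{n}\le\frac{v_F(\phi)}{\deg(\phi)}.
$$
So the maximum is attained at $g=\phi$ and equals $\mu(F)/n$. Now $\mu=\mu_F$ by Lemma \ref{basic}(a).
\end{proof}

\subsection{Parameterization of the Okutsu classes}
For $F,G\in\Pless$, \emph{Okutsu equivalence} is defined by
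$$
F\approx G\iff\deg(F)=\deg(G)\ \text{ and }\ v_F(G)>\deg(F)\,w(F).
$$
Since $v(\Res(F,G))=\deg(F)\,v_F(G)$, the inequality can also be written as $v(\Res(F,G))>\deg(F)^2w(F)$.

\begin{definition}
The \emph{MacLane space} $\M$ is the set of pairs $\ty=(\mu,\LL)$ in which $\mu$ is an inductive valuation and $\LL$ is a \emph{strong} maximal ideal of $\Delta_\mu$; that is, the residual ideal of a strong key polynomial for $\mu$. The set of \emph{representatives} of $\ty$ is
$$
\rep(\ty)=\{G\in\KP(\mu)\mid\rr_\mu(G)=\LL\}.
$$
\end{definition}

\begin{theorem}[{\cite[Thm. 5.14]{MN}}]\label{main}
The relation $\approx$ is an equivalence relation on $\Pless$, and $\ty\mapsto\rep(\ty)$ is a bijection from $\M$ onto $\Pless/\!\approx$. Its inverse sends the class of $F$ to $(\mu_F,\rr_{\mu_F}(F))$.
\end{theorem}

\begin{proof}
Let $\ty=(\mu,\LL)\in\M$. The set $\rep(\ty)$ contains a strong key polynomial, and its members have a common degree by Lemma \ref{fibre}. So all of them are strong. In particular, they have degree greater than one, and they lie in $\Pless$ by Proposition \ref{keyDless}. For any $F\in\rep(\ty)$, Lemmas \ref{unique} and \ref{fibre} now give
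$$
\ty=(\mu_F,\rr_{\mu_F}(F)),\qquad\rep(\ty)=\{G\in\Pless\mid F\approx G\}.
$$
By the first equality, distinct points of $\M$ have disjoint sets of representatives. These non-empty sets cover $\Pless$, by Proposition \ref{dlessKey} and the maximality statement in Lemma \ref{fibre}. They thus form a partition of $\Pless$ indexed by $\M$. The second equality says that $\approx$ is the equivalence relation of this partition, and the first one gives the inverse map.
\end{proof}

\noindent{\bf Remark.}
The henselian hypothesis served only to make the extension of $v$ to $K_F$ unique. Over an arbitrary valued field, let $\Pless$ consist of the monic irreducible $F$ of degree greater than one such that $\deg(F)=e(K_F/K)f(K_F/K)$ for some extension of $v$. By the fundamental inequality, there is then no other extension. If $F$ is a key polynomial for an inductive valuation $\mu$, the proof of Proposition \ref{keyDless} establishes this equality for the extension induced by $[\mu;F,\infty]$. Hence Theorem \ref{main} holds in this setting with the same proof. See \cite{AGNR,DG} for related results over non-henselian fields.

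\end{document}
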